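\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\lv}{{\boldsymbol\lambda}}
\newcommand{\vnm}{V_{n,m}}
\newcommand{\gnm}{G_{n,m}}
\newcommand{\intl}{\int\limits}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\frL}{\mathfrak{L}}

\begin{document}

\title[Factorization of the Composite Cosine Transform]
{The Composite Cosine Transform as a Product of Spherical Cosine Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\lam$-cosine transform on the Grassmann manifold $\gnm$ is the integral
operator with kernel $|\det(v'u)|^{\lam}$, where $u$ and $v$ are orthonormal
bases of two subspaces. The composite cosine transform has $m$ exponents in
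place of one. We show that it is a product of $m$ ordinary cosine transforms
on the sphere $S^{n-m}$, each acting on one vector of the frame. This gives a
short proof of the convergence and injectivity theorems of Ournycheva and
Rubin. The tools are Fubini's theorem, the beta integral, and spherical
harmonics.
\end{abstract}

\maketitle

\section{Introduction}

For $\re\alpha>-1$, the $\alpha$-cosine transform of an integrable function
on the unit sphere $S^{d-1}\subset\bbr^d$, $d\ge 2$, is
\begin{equation}\label{sphere}
(C^{\alpha}g)(\theta)=\intl_{S^{d-1}} g(w)\,|w\cdot\theta|^{\alpha}\,dw,
\qquad \theta\in S^{d-1}.
\end{equation}
It is a classical consequence of the Funk--Hecke formula that $C^\alpha$ is
injective on even functions exactly when $\alpha\ne 0,2,4,\dots$\,.

To pass to higher rank, let $\gnm$ be the Grassmann manifold of
$m$-dimensional subspaces of $\bbr^n$. If $u$ and $v$ are $n\times m$ matrices
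whose columns are orthonormal bases of $\xi\in\gnm$ and $\eta\in\gnm$, put
$[\eta|\xi]=|\det(v'u)|$, where $v'$ is the transpose of $v$, and
\begin{equation}\label{grass}
(T^{\lam}f)(\xi)=\intl_{\gnm} f(\eta)\,[\eta|\xi]^{\lam}\,d\eta .
\end{equation}
Matheron \cite{Mat} expected $T^1$ to be injective. Goodey and Howard
\cite{GH1}, \cite{GH2} showed that in higher rank injectivity fails for
$\lam=1$, and indeed for every non-negative integer $\lam$. The full answer is
the following.

\begin{theorem}\label{intro}
Let $n>m\ge 1$ and $\lam\in\bbc$.

{\rm (i)} For a nonzero $f\in L^1(\gnm)$, the integral \eqref{grass} converges
absolutely for almost all $\xi$ if and only if $\re\lam>-1$.

{\rm (ii)} Let $\re\lam>-1$. If $2\le m\le n-2$, then $T^\lam$ is injective on
$L^1(\gnm)$ if and only if $\lam\neq 0,1,2,\dots$\,. If $m=1$ or $m=n-1$, then
it is injective if and only if $\lam\ne 0,2,4,\dots$\,.
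\end{theorem}

This is the main theorem of Ournycheva and Rubin \cite[Theorem 1.1]{OR1}, with
a necessary correction. The statement in \cite{OR1} excludes all non-negative
integers also for $m=n-1$, but in that case $\gnm$ is a projective space and
$T^\lam$ is injective for odd $\lam$. Part (ii) appears in the corrected form
in \cite[Theorem 3.4]{OR2}. In both papers the result is deduced from a more
general one for the \emph{composite cosine transform}
\begin{equation}\label{comp}
(T^{\lv}f)(u)=\intl_{\vnm} f(v)\,(u'vv'u)^{\lv}\,dv,
\qquad \lv=(\lam_1,\dots,\lam_m)\in\bbc^m,
\end{equation}
on the Stiefel manifold $\vnm$ (the notation is explained in Section 2). We
prove that result too; see Theorems \ref{conv} and \ref{main}.

The earlier proofs follow two approaches. The first is Fourier analysis of
distributions on the space of $n\times m$ matrices. In \cite{OR1} it requires
the gamma function of the cone of positive definite matrices, the meromorphic
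continuation of zeta integrals in $m$ variables, and two functional equations
for them. In \cite{OR2} the basic functional equation is reduced to the case
of square matrices by means of a matrix Radon transform. The second approach
uses representation theory. Alesker and Bernstein \cite{AB} and Alesker
\cite{A} treated $T^\lam$ as an intertwining operator for $GL(n,\bbr)$. Its
spectrum was computed by Zhang \cite{Z} with Cherednik operators, and by
\'Olafsson and Pasquale \cite{OP} with the spectrum generating method.
Gourevitch \cite{Go} gave a short proof of the invertibility criterion, based
on the theory of archimedean Bernstein--Zelevinsky derivatives. These works
also contain information, for instance on the range and on analytic
continuation, which we do not pursue.

Our proof uses neither approach. It rests on the identity
\begin{equation}\label{key}
T^{\lv}f=c\,A_m^{\lam_m}A_{m-1}^{\lam_{m-1}+1}\cdots A_1^{\lam_1+m-1}f,
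\end{equation}
valid for functions $f$ on $\gnm$, where $c>0$ and $A_j^\alpha$ is the operator
\eqref{sphere} applied to the $j$th vector of the frame while the other
vectors are held fixed. If all factors are injective, so is $T^\lv$. If one of
them is not and $2m\le n$, then it annihilates an explicit common
eigenfunction of all the factors.

The idea of splitting an intertwining integral into integrals of rank one is
due to Gindikin and Karpelevich \cite{GK} and Schiffmann \cite{Sch}, and
\eqref{key} is an elementary formula of the same kind. The change of variables
behind it belongs to the Blaschke--Petkantschin family (cf.\
\cite[Section 7.2]{SW}) and is closely related to the triangular
decomposition of the matrix beta distribution \cite[Section 3.3]{Mu}. The
eigenfunctions are the harmonic polynomials of \cite{H} and \cite{TT}, which
serve the same purpose in \cite{OR1}. The final passage to orthogonal
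complements is also taken from \cite{OR1}. What we add is the identity
\eqref{key}, which we have not found in the literature, and the resulting
proof. No result of the papers just cited is used below.

Section 2 recalls the spherical case and proves an integration formula.
In Section 3 we settle convergence and obtain \eqref{key}. Section 4 deals
with injectivity.

\section{Preliminaries}

\subsection{Notation}
Throughout, $n>m\ge 1$ and
\[
d=n-m+1\ge 2 .
\]
The Stiefel manifold $\vnm$ consists of the real $n\times m$ matrices
$v=(v_1,\dots,v_m)$ with orthonormal columns. For a subspace $E$, we write
$S(E)$ for its unit sphere and $G_l(E)$ for the manifold of its
$l$-dimensional subspaces. Spheres, Stiefel and Grassmann manifolds, and
orthogonal groups carry their invariant probability measures. Functions on
$\gnm$ are identified with $O(m)$ right-invariant functions on $\vnm$, and
$L^\flat(\vnm)\simeq L^1(\gnm)$ is the space of integrable ones. The letter
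$c$ denotes positive constants depending only on $n$ and $m$.

If $\theta$ is uniformly distributed on $S^{N-1}$ and $1\le p<N$, then
$s=\theta_1^2+\dots+\theta_p^2$ has the beta density, proportional to
\begin{equation}\label{beta}
s^{p/2-1}(1-s)^{(N-p)/2-1},\qquad 0<s<1 .
\end{equation}

\subsection{The composite power function}
Let $r$ be a positive definite $m\times m$ matrix with leading principal
minors $\Delta_1,\dots,\Delta_m$, and let $\Delta_0=1$. By definition,
$r^{\lv}=\prod_{j=1}^m(\Delta_j/\Delta_{j-1})^{\lam_j/2}$. If $t$ is a
non-singular upper triangular matrix, then the $j$th minor of $t't$ is
$t_{1,1}^2\cdots t_{j,j}^2$, so that
\begin{equation}\label{tri}
(t't)^{\lv}=\prod_{j=1}^m|t_{j,j}|^{\lam_j}.
\end{equation}
We denote the kernel in \eqref{comp} by $K(u,v)=(u'vv'u)^{\lv}$, and set it
equal to zero on the null set where $\det(v'u)=0$. It is $O(m)$
right-invariant in $v$, and $K(\gamma u,\gamma v)=K(u,v)$ for
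$\gamma\in O(n)$. For $\lv=(\lam,\dots,\lam)$ it equals $|\det(v'u)|^\lam$, and
\eqref{comp} becomes \eqref{grass}.

\subsection{The cosine transform on the sphere}
We need two standard facts about spherical harmonics \cite[Chapter 2]{AH}.
First, they span a dense subspace of $C(S^{d-1})$. Second, if
$w\mapsto h(w_1)$ is integrable on $S^{d-1}$, then the operator with kernel
$h(w\cdot\theta)$ acts as a scalar on the harmonics of each degree (the
Funk--Hecke theorem). The next lemma is classical, and we include its proof.

\begin{lemma}\label{one}
Let $\re\alpha>-1$. The operator $C^\alpha$ is bounded on $L^1(S^{d-1})$. On
spherical harmonics of even degree $k$ it acts as a scalar $\mu_k(\alpha)$,
and
\begin{equation}\label{zeros}
\mu_k(\alpha)=0\quad\Longleftrightarrow\quad \alpha\in\{0,2,\dots,k-2\}.
\end{equation}
If $\alpha\ne0,2,4,\dots$, then $C^\alpha$ is injective on even integrable
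functions.
\end{lemma}

\begin{proof}
By \eqref{beta}, $|w_1|^\alpha$ is integrable on the sphere exactly when
$\re\alpha>-1$. Boundedness follows by Fubini's theorem. To find
$\mu_k(\alpha)$, apply $C^\alpha$ to the harmonic
$(w_1+iw_2)^k=\rho^ke^{ik\varphi}$ and evaluate at $(1,0,\dots,0)$. This gives
\[
\mu_k(\alpha)=\frac{I_k}{\pi}\intl_{S^{d-1}}\rho^{\alpha+k}\,dw
=\frac{I_k}{\pi}\,
\frac{\Gamma(\frac d2)\,\Gamma(\frac{\alpha+k+2}{2})}
{\Gamma(\frac{\alpha+k+d}{2})},
\qquad
I_k=\intl_{-\pi/2}^{\pi/2}\cos^\alpha\!\varphi\;e^{ik\varphi}\,d\varphi .
\]
Here $I_0=B(\frac{\alpha+1}2,\frac12)\ne0$. Integrating the derivative of
$\cos^{\alpha+1}\!\varphi\;e^{i(k+1)\varphi}$ over the same interval, we get
$(\alpha+k+2)I_{k+2}=(\alpha-k)I_k$. This proves \eqref{zeros}.

Let $\alpha\ne0,2,4,\dots$, and let $g$ be even with $C^\alpha g=0$. For each
harmonic $Y$ of even degree $k$, the symmetry of the kernel gives
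$\mu_k(\alpha)\int gY=\int Y\,C^\alpha g=0$, so $\int gY=0$. For harmonics of
odd degree the last equality holds by parity. Hence $g=0$.
\end{proof}

\subsection{Integration over Grassmann and Stiefel manifolds}
The two formulas below are equalities between finite measures on $\gnm$. We
prove them for continuous $F$, and they then hold for every Borel function $F$
which is non-negative or integrable.

\begin{lemma}\label{step}
For every unit vector $e\in\bbr^n$,
\begin{equation}\label{stepf}
\intl_{\gnm}F(\eta)\,d\eta
=c\intl_{G_{m-1}(e^\perp)}d\zeta\intl_{S(\zeta^\perp)}
F(\zeta\oplus\bbr w)\,|w\cdot e|^{m-1}\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Let $s(\eta)$ be the squared length of the orthogonal projection of $e$ onto
$\eta$. Both sides of \eqref{stepf} are invariant under the stabilizer of $e$
in $O(n)$, and the orbits of this group in $\gnm$ are the level sets of $s$.
After averaging $F$ over the stabilizer, we may therefore assume that $F$ is a
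function of $s$.

On the left we can fix $\eta$ and rotate $e$ instead. By \eqref{beta} with
$(N,p)=(n,m)$, the density of $s$ is then proportional to
\[
s^{m/2-1}(1-s)^{(n-m)/2-1}.
\]
On the right, $e\in\zeta^\perp$ and $s(\zeta\oplus\bbr w)=(w\cdot e)^2$. By
\eqref{beta} with $(N,p)=(d,1)$, the density of $s$, with the weight
$|w\cdot e|^{m-1}$ included, is proportional to
\[
s^{(m-1)/2}\cdot s^{-1/2}(1-s)^{(n-m)/2-1}.
\]
The two expressions coincide.
\end{proof}

\begin{lemma}\label{iter}
Let $u\in\vnm$, and let $F$ be $O(m)$ right-invariant on $\vnm$. Then
\begin{equation}\label{iterf}
\intl_{\vnm}F(v)\,dv
=c\intl_{S_m}dv_m\cdots\intl_{S_1}
F(v_1,\dots,v_m)\prod_{j=1}^m|v_j\cdot u_j|^{m-j}\,dv_1,
\end{equation}
where $S_j=S(\{u_1,\dots,u_{j-1},v_{j+1},\dots,v_m\}^\perp)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Apply Lemma \ref{step}
with $e=u_1$ and $w=v_1$. The inner integral in \eqref{stepf} is a function of
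$\zeta\in G_{m-1}(u_1^\perp)$. Apply the induction hypothesis to it in the
space $u_1^\perp$, with the frame $(u_2,\dots,u_m)$. Then $\zeta$ is spanned by
$v_2\in S_2,\dots,v_m\in S_m$, and $S(\zeta^\perp)=S_1$. The exponent of
$|v_j\cdot u_j|$ for $j\ge2$ is $(m-1)-(j-1)=m-j$, as required.
\end{proof}

In \eqref{iterf} we have
\begin{equation}\label{orth}
v_i\cdot u_j=0\qquad\text{for } i>j .
\end{equation}
In particular, $(u_1,\dots,u_j,v_{j+1},\dots,v_m)$ is an orthonormal frame for
each $j$. Thus $S_j$ is a copy of $S^{d-1}$ containing $u_j$.

\section{Connection between the composite and the spherical cosine transforms}

\subsection{Convergence}
For $\lv\in\bbc^m$ we put
\[
\alpha_j=\lam_j+m-j,\qquad
\frL=\{\lv\in\bbc^m:\ \re\alpha_j>-1\ \text{ for } j=1,\dots,m\}.
\]
By \eqref{orth}, the matrix $t=v'u$ is upper triangular on the domain of
integration in \eqref{iterf}, and $t_{j,j}=v_j\cdot u_j$. Since $u'vv'u=t't$,
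formula \eqref{tri} shows that almost everywhere on this domain
\begin{equation}\label{split}
K(u,v)\prod_{j=1}^m|v_j\cdot u_j|^{m-j}
=\prod_{j=1}^m|v_j\cdot u_j|^{\alpha_j}.
\end{equation}

\begin{theorem}\label{conv}
Let $f\in L^1(\vnm)$ be nonzero. The integral \eqref{comp} converges
absolutely for almost all $u$ if and only if $\lv\in\frL$. In that case
$T^\lv$ is bounded on $L^1(\vnm)$.
\end{theorem}

\begin{proof}
By $O(n)$-invariance, the integrals $\int|K(u,v)|\,dv$ and $\int|K(u,v)|\,du$
are equal to the same constant $I\in[0,\infty]$. Lemma \ref{iter} and
\eqref{split} give
\[
I=c\prod_{j=1}^m\ \intl_{S^{d-1}}|w_1|^{\re\alpha_j}\,dw ,
\]
so $I<\infty$ exactly when $\lv\in\frL$. For such $\lv$, Fubini's theorem
yields convergence almost everywhere and $\|T^\lv f\|_1\le I\|f\|_1$.

Conversely, fix $u\in\vnm$ and suppose that
\[
J(\gamma)=\intl_{\vnm}|f(v)K(\gamma u,v)|\,dv
=\intl_{\vnm}|f(\gamma v)K(u,v)|\,dv
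\]
is finite for almost all $\gamma\in O(n)$. Choose $\varepsilon>0$ so that the
set $\{|f|>\varepsilon\}$ has measure greater than $2\varepsilon$. Then choose
$M<\infty$ so that $E=\{J\le M\}$ has measure greater than $1-\varepsilon$. For
every $v$, the set of $\gamma\in E$ with $|f(\gamma v)|>\varepsilon$ has
measure greater than $\varepsilon$. Hence
$M\ge\int_EJ(\gamma)\,d\gamma\ge\varepsilon^2I$, and $I<\infty$.
\end{proof}

\subsection{The factorization}
For $1\le j\le m$ and $\re\alpha>-1$, we define
\[
(A_j^\alpha g)(u)=\intl_{S(\{u_i:\,i\ne j\}^\perp)}
g(u_1,\dots,u_{j-1},w,u_{j+1},\dots,u_m)\,|w\cdot u_j|^\alpha\,dw,
\quad u\in\vnm .
\]
Let $L_e^1$ be the space of integrable functions on $\vnm$ which are even in
each column. It contains $L^\flat(\vnm)$.

\begin{lemma}\label{factor}
The operator $A_j^\alpha$ is bounded on $L^1_e$. It is injective there if
$\alpha\ne0,2,4,\dots$\,.
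\end{lemma}

\begin{proof}
Deleting the $j$th column maps $\vnm$ onto $V_{n,m-1}$ (a point if $m=1$), and
the fibers are copies of $S^{d-1}$. By uniqueness of the invariant measure, an
integral over $\vnm$ can be computed first over the fibers and then over
$V_{n,m-1}$. On each fiber $A_j^\alpha$ acts as $C^\alpha$. So $A_j^\alpha$ is
bounded by Lemma \ref{one}, and it clearly preserves evenness in each column.
If $g\in L^1_e$ and $A_j^\alpha g=0$, then on almost every fiber $g$ is an even
integrable function annihilated by $C^\alpha$. For $\alpha\ne0,2,4,\dots$,
Lemma \ref{one} gives $g=0$.
\end{proof}

\begin{theorem}\label{prod}
If $\lv\in\frL$ and $f\in L^\flat(\vnm)$, then
\begin{equation}\label{prodf}
T^{\lv}f=c\,A_m^{\alpha_m}\cdots A_2^{\alpha_2}A_1^{\alpha_1}f .
\end{equation}
\end{theorem}

\begin{proof}
Both sides are bounded operators from $L^\flat(\vnm)$ to $L^1(\vnm)$, so we may
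assume that $f$ is continuous. Fix $u$ and apply Lemma \ref{iter} to the
integrable right-invariant function $F(v)=f(v)K(u,v)$. By \eqref{split},
\[
(T^\lv f)(u)=c\intl_{S_m}|v_m\cdot u_m|^{\alpha_m}\,dv_m\cdots
\intl_{S_1}|v_1\cdot u_1|^{\alpha_1}f(v_1,\dots,v_m)\,dv_1 .
\]
The innermost integral is $(A_1^{\alpha_1}f)(u_1,v_2,\dots,v_m)$. In the same
way, by the definition of $S_j$, the first $j$ integrations produce
\[
(A_j^{\alpha_j}\cdots A_1^{\alpha_1}f)(u_1,\dots,u_j,v_{j+1},\dots,v_m).
\]
For $j=m$ this is \eqref{prodf}.
\end{proof}

\section{Injectivity of the cosine transforms}

The next statement is \cite[Theorem 5.1]{OR1}.

\begin{theorem}\label{main}
Let $n>m\ge1$ and $\lv\in\frL$. The operator $T^\lv$ is injective on
$L^\flat(\vnm)$ provided that
\begin{equation}\label{cond}
\lam_j+m-j\notin\{0,2,4,\dots\}\qquad\text{for } j=1,\dots,m .
\end{equation}
For $2m\le n$ this condition is also necessary.
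\end{theorem}

For the necessity we need common eigenfunctions of the operators $A_j^\alpha$.
Given an even $k\ge0$, let $\mathcal H_k$ be the space of harmonic polynomials
$P$ of a real $n\times m$ matrix $x=(x_1,\dots,x_m)$ such that
$P(xg)=\det(g)^kP(x)$ for all $g\in GL(m,\bbr)$. As $k$ is even, their
restrictions to $\vnm$ belong to $L^\flat(\vnm)$.

\begin{lemma}\label{eigen}
If $P\in\mathcal H_k$ and $\re\alpha>-1$, then $A_j^\alpha P=\mu_k(\alpha)P$ on
$\vnm$ for every $j$. If $2m\le n$, then $\mathcal H_k$ contains a polynomial
which is not identically zero on $\vnm$.
\end{lemma}

\begin{proof}
Let $\nabla_j^2$ be the Laplacian in the column $x_j$. The polynomial $P$ is
homogeneous of degree $k$ in each column. Hence the terms of
$\sum_j\nabla_j^2P=0$ have different multidegrees, and each of them vanishes.
Now fix orthonormal columns $x_i$, $i\ne j$, and let $E$ be their orthogonal
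complement. Adding a multiple of $x_i$ to $x_j$ does not change $P$, so the
harmonic function $x_j\mapsto P(x)$ depends only on the projection of $x_j$
onto $E$. Its restriction to $S(E)$ is thus a spherical harmonic of degree
$k$, and Lemma \ref{one} gives the first assertion.

Let $2m\le n$, let $e_1,\dots,e_n$ be the standard basis, and let $a$ be the
matrix with columns $a_l=e_l+ie_{m+l}$, $1\le l\le m$. Then $a'a=0$. The
polynomial $P(x)=\det(a'x)^k$ has the required homogeneity and equals $1$ at
$(e_1,\dots,e_m)$. As a function of $x_j$ it has the form $(b\cdot x_j)^k$,
where $b$ is a linear combination of the $a_l$ and the dot product is
bilinear. Since $b\cdot b=0$, we have $\nabla_j^2P=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{cond}, every factor in \eqref{prodf} is an injective operator on
$L^1_e$ by Lemma \ref{factor}. Hence $T^\lv$ is injective on $L^\flat(\vnm)$.

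Next, Theorem \ref{prod} and Lemma \ref{eigen} give
\begin{equation}\label{mult}
T^\lv P=c\,\mu_k(\alpha_1)\cdots\mu_k(\alpha_m)\,P,\qquad P\in\mathcal H_k .
\end{equation}
If some $\alpha_j$ belongs to $\{0,2,4,\dots\}$, then by \eqref{zeros} the
operator $T^\lv$ annihilates $\mathcal H_k$ for every even $k>\alpha_j$. When
$2m\le n$, Lemma \ref{eigen} provides a nonzero function in the kernel.
\end{proof}

It remains to specialize to equal exponents.

\begin{proof}[Proof of Theorem \ref{intro}]
For $\lv=(\lam,\dots,\lam)$ the numbers $\alpha_j$ are
$\lam,\lam+1,\dots,\lam+m-1$. So $\lv\in\frL$ means $\re\lam>-1$, and (i)
follows from Theorem \ref{conv}.

To prove (ii), suppose first that $2m\le n$. By Theorem \ref{main}, $T^\lam$ is
non-injective exactly when one of the numbers $\lam,\dots,\lam+m-1$ belongs to
$\{0,2,4,\dots\}$. For $m=1$ this says that $\lam\in\{0,2,4,\dots\}$. For
$m\ge2$, since $\re\lam>-1$, it says that $\lam\in\{0,1,2,\dots\}$.

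If $2m>n$, we pass to orthogonal complements. Complete bases $u$ of $\xi$ and
$v$ of $\eta$ to orthogonal matrices $(u,u_\perp)$ and $(v,v_\perp)$. The
matrix $(v,v_\perp)'(u,u_\perp)$ is orthogonal, with diagonal blocks $X=v'u$
and $W=v_\perp'u_\perp$. Denoting its other blocks by $Y$ and $Z$, we have
\[
\begin{bmatrix}X&Y\\ Z&W\end{bmatrix}
\begin{bmatrix}I_m&Z'\\ 0&W'\end{bmatrix}
=\begin{bmatrix}X&0\\ Z&I_{n-m}\end{bmatrix}.
\]
Hence $|\det W|=|\det X|$, that is, $[\eta^\perp|\xi^\perp]=[\eta|\xi]$. The
measure-preserving bijection $\eta\mapsto\eta^\perp$ therefore identifies
$T^\lam$ on $\gnm$ with $T^\lam$ on $G_{n,n-m}$. Since $2(n-m)<n$, the case
already proved applies with $n-m$ in place of $m$.
\end{proof}

\begin{remark}
The restriction $2m\le n$ in the second part of Theorem \ref{main} cannot be
dropped. For $m=n-1\ge2$ and $\lv=(1,\dots,1)$ we have $\alpha_{m-1}=2$, so
\eqref{cond} fails, while $T^\lv$ is injective by Theorem \ref{intro}.
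\end{remark}

\end{document}
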